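# A direct proof of the Larson–Tall theorem on locally compact, hereditarily normal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Tall showed it consistent, relative to a supercompact cardinal, that a locally compact, hereditarily normal space is hereditarily paracompact unless it includes a perfect pre-image of $\omega_1$. We derive this directly from a forcing axiom, using neither collectionwise Hausdorffness, nor Axiom R, nor the Moore–Mrówka theorem.

*AMS Subj. Class. (2020):* Primary 54A35, 54D15, 54D20, 54D45; Secondary 03E35, 03E57.

*Key words and phrases:* locally compact, hereditarily normal, paracompact, coherent Souslin tree, ultrafilter limit.

---

Larson and Todorcevic [LTo] solved Katětov's problem by first obtaining a forcing axiom for partial orders that preserve a coherent Souslin tree, and then forcing with the tree. Larson and Tall applied the method to the paracompactness of locally compact spaces, treating perfectly normal spaces in [LT₁] and hereditarily normal ones in [LT₂]. This note gives a simpler proof of the second result. Spaces are Hausdorff throughout, and $W^*=W\cup\{\infty\}$ is the one-point compactification of a locally compact $W$.

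**Definition.** A **perfect pre-image of $\omega_1$** is a space admitting a continuous closed map onto $\omega_1$ with compact fibres.

Such a space is countably compact and not compact, so it cannot be a subspace of a hereditarily paracompact space. The theorem is a consistent converse.

**Theorem 1** [LT₂]. *Relative to the consistency of a supercompact cardinal, the following is consistent: every locally compact, hereditarily normal space including no perfect pre-image of $\omega_1$ is hereditarily paracompact.*

Ostaszewski's space and the Cantor tree over a $Q$-set are counterexamples in other models.

The existing proof, in [LT₂] or as reorganized in [T₂], combines Balogh's work [B₁], [B₂] with three set-theoretic results.

- The first is Axiom R.
- The second is Balogh's principle $\Sigma$. It is proved in [FTT] from Todorcevic's Moore–Mrówka theorem [To₂], which says that compact countably tight spaces are sequential in these models.
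- The third is that locally compact normal spaces are $\aleph_1$-collectionwise Hausdorff. The argument for this in [T₁] was flawed. Dow and Tall [DT₃] repaired it using a version of Martin's Maximum, saturation of the non-stationary ideal, and a strong Chang conjecture.

We assume none of these. We keep Balogh's outline, which is to find a stationary set of boundary points and thin it to a closed discrete set, and make two changes. First, limits along ground-model ultrafilters replace convergent sequences. This allows one short properness argument to do the work needed for the thinning. Second, we contradict normality directly, without separating the boundary points from one another.

Here are the tree and the axiom.

**Definition.** Let $S\subseteq\omega^{<\omega_1}$ be a downward closed Souslin tree in which every node has incompatible extensions and extensions to all higher levels. Write $S_\alpha$ for its $\alpha$th level. $S$ is **coherent** if any two nodes on the same level differ at only finitely many places, and
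$$s\oplus t=s\cup t{\restriction}[\operatorname{ht}s,\operatorname{ht}t)$$
belongs to $S$ whenever $s,t\in S$ and $\operatorname{ht}s\le\operatorname{ht}t$.

**PFA⁺(S):** *Let $P$ be a proper partial order that preserves $S$, i.e. forces that $S$ is still Souslin. Given $\aleph_1$ dense subsets of $P$ and a $P$-name $\dot E$ for a stationary subset of $\omega_1$, there is a filter $H$ meeting the dense sets such that $\{\delta:(\exists p\in H)\ p\Vdash\delta\in\dot E\}$ is stationary.*

If a supercompact cardinal is consistent, so is PFA⁺(S) for a coherent $S$. One obtains $S$ from $\diamondsuit$ (see [L]) and runs Baumgartner's iteration [Ba] with only those partial orders that preserve $S$. By Miyamoto [Mi], countable support iterations of proper partial orders preserving $S$ again preserve $S$. This standard construction is also the starting point of [LT₂], and it is all we quote beyond textbook facts. Theorem 1 therefore follows from:

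**Theorem 2.** *Assume PFA⁺(S), where $S$ is coherent. Then $S$ forces that every locally compact, hereditarily normal space including no perfect pre-image of $\omega_1$ is hereditarily paracompact.*

From now on the ground model $V$ satisfies PFA⁺(S). Recall that $S$ is c.c.c. and adds no $\omega$-sequences of elements of $V$. The letters $g,h$ denote generic branches of $S$, and $z[g]$ is the value of a name $z$. Names are $S$-names unless we say otherwise, and we often omit their dots.

For $s\in S$, the branch $s\oplus g$ is generic and $V[s\oplus g]=V[g]$. Consequently a sentence true in one $S$-extension is forced by the root. If $N$ is a countable elementary submodel of a large $H(\kappa)$ with $S\in N$, then $N[g]\prec H(\kappa)^{V[g]}$ and $N[g]\cap V=N$. We put $\delta_N=N\cap\omega_1$.

We begin with the properness argument, an instance of Todorcevic's method of models as side conditions [To₁]. Let $Q$ be a set, $\lhd$ a binary relation on $Q$, and $\mathcal H$ a family of subsets of $Q$. A subset of $Q$ in $V[g]$ is **large** if it meets every member of $\mathcal H$. Fix a sufficiently large regular $\kappa$. A **model** is a countable $N\prec H(\kappa)$ containing $S,Q,\lhd,\mathcal H$ and any other parameters fixed beforehand.

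Suppose each model $N$ is assigned a set $Q_N\subseteq Q$ that is included in every member of $\mathcal H\cap N$. Let $P$ consist of the finite sets $\{(N_i,w_i):i<n\}$ such that each $N_i$ is a model, $w_i\in Q_{N_i}$, and
$$(N_i,w_i)\in N_j\quad\text{and}\quad w_i\lhd w_j\qquad(i<j<n).$$
Order $P$ by reverse inclusion.

**Lemma 3.** *Suppose that:*

*(i) if $N$ is a model and $p\in P\cap N$, then $p\cup\{(N,w)\}\in P$ for some $w$;*

*(ii) if $\{(N_i,w_i):i<n\}$ is a non-empty condition, listed as above, $g$ is generic, and $A\in N_0[g]$ is large, then some $v\in A\cap N_0$ satisfies $v\lhd w_i$ for all $i<n$.*

*Then $P$ is proper and preserves $S$. Moreover, if $\theta$ is large and $M\prec H(\theta)$ is countable and contains all these data, then every condition in which $M\cap H(\kappa)$ occurs is $(M,P)$-generic.*

*Proof.* Let $N=M\cap H(\kappa)$ occur in $q$, let $g$ be generic, and let $D\in M[g]$ be dense in $P$. We show that $D\cap M$ is predense below $q$.

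Take $p\le q$ in $D$. Write $p=\bar p\cup\{(N_i,w_i):i<n\}$, where $\bar p=p\cap N$ and $N=N_0\in\dots\in N_{n-1}$. Let $T_n$ be the set of $(v_0,\dots,v_{n-1})\in Q^n$ such that $\bar p\cup\{(N_i',v_i):i<n\}\in D$ for some models $N_i'$. For $k=n-1,\dots,0$ put
$$T_k=\{\bar v\in Q^k:\{v:\bar v^\frown v\in T_{k+1}\}\text{ is large}\}.$$
These sets belong to $M[g]$ and have names in $M\cap H(\kappa)$, so they belong to $N[g]$.

By downward induction, $(w_0,\dots,w_{k-1})\in T_k$. Indeed, the set $\{v:(w_0,\dots,w_{k-1},v)\in T_{k+1}\}$ belongs to $N_k[g]$ and contains $w_k$. If it were not large, it would miss a member of $\mathcal H\cap N_k$, contrary to $w_k\in Q_{N_k}$.

Thus $\emptyset\in T_0$. Applying (ii) $n$ times, we get $(v_0,\dots,v_{n-1})\in T_n\cap N$ with $v_k\lhd w_i$ for all $k,i<n$. By elementarity its membership in $T_n$ is witnessed by some $p'\in D\cap M$. Then $p'\subseteq N$, and $p'\cup p$ is a condition, as required.

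Taking $D\in M$ shows that $q$ is $(M,P)$-generic, so $P$ is proper by (i).

Now let $\dot J\in M$ be a $P$-name for a maximal antichain of $S$. By the genericity of $g$, the conditions forcing some node of $g$ into $\dot J$ form a dense set $D\in M[g]$. For a member of $D\cap M$, that node can be found in $M$, hence below level $\delta_N$. Since $g$ may pass through any node of $S_{\delta_N}$, the condition $q$ forces that every node of this level extends a member of $\dot J$. So $q$ forces that $\dot J$ is countable. By (i) again, $P$ preserves $S$. ∎

**Definition.** In $V[g]$, a **$V$-limit** of a subset $B$ of a space is a point $\lim_u b_n$, where each $b_n\in B$ and $u\in V$ is an ultrafilter on $\omega$, possibly principal.

Such a $u$ is still an ultrafilter in $V[g]$. Moreover, *an iterated $V$-limit is a $V$-limit*: the point $\lim_{m\to v}\lim_{n\to u_m}b_{m,n}$ is the limit of the $b_{m,n}$ along
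$$\{I\subseteq\omega\times\omega:\{m:\{n:(m,n)\in I\}\in u_m\}\in v\},$$
and this ultrafilter is in $V$ because $\langle u_m:m<\omega\rangle$ is.

The next lemma is the weak substitute for the Moore–Mrówka theorem that we need. Its proof forces a free sequence along a maximal filter, as in [BDFN] and [To₂]. The idea of making the filter respect the symmetries of $S$ is taken from Dow and Tall [DT₁], [DT₂], who use names for filters on products of sequential structures. Here one ground-model filter on a set of names suffices.

**Lemma 4.** *$S$ forces the following. If $K$ is compact, $B\subseteq K$, $x\in\overline B$, and $K\setminus\{x\}$ includes no perfect pre-image of $\omega_1$, then $x$ is a $V$-limit of $B$.*

*Proof.* Otherwise, fix names $K,B,x$ forced by the root to be a counterexample. Let $Y$ name the set of $V$-limits of $B$. It is forced that $Y$ contains all its $V$-limits and that $x\in\overline Y\setminus Y$.

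Let $Z$ be the set of names for points of $Y$, and $\mathcal U$ the set of names for open subsets of $K$ whose closures omit $x$. We identify names that are forced to be equal. Given $z_n\in Z$ and an ultrafilter $u$ on $\omega$, there is an element $\lim_u z_n$ of $Z$ naming the limit. Call a subset of $Z$ **closed** if it is closed under these operations.

For $\alpha<\omega_1$, a generic branch $g$ determines an equivalence relation on $Z$:
$$z\sim_\alpha z'\iff z[s\oplus g]=z'[s\oplus g]\text{ for all }s\in S_\alpha.$$
It respects the operations $\lim_u$, and it becomes finer as $\alpha$ grows. In $V$, call $F\subseteq Z$ **$\alpha$-full** if it contains every $z$ for which the root forces $(\exists z'\in F)\ z\sim_\alpha z'$. Intersections of closed $\alpha$-full sets are closed and $\alpha$-full, and $\alpha$-full sets are $\beta$-full for $\beta>\alpha$.

The sets $F_U=\{z:\ \Vdash z\notin U\}$, for $U\in\mathcal U$, are closed and $0$-full. They have the finite intersection property because $x$ is forced into $\overline Y$. Recursively choose $\mathcal F_\alpha$ to be a maximal family of closed $\alpha$-full sets with the finite intersection property, containing all the $F_U$ and including all earlier $\mathcal F_\beta$. Each $\mathcal F_\alpha$ is closed under finite intersections, and hence so is $\mathcal F=\bigcup_{\alpha<\omega_1}\mathcal F_\alpha$.

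**Claim.** *If $r\in S_\alpha$ forces that $\dot A\subseteq Z$ meets every member of $\mathcal F$, then $\mathcal F$ contains the set*
$$F(r,\dot A)=\{z\in Z: r\Vdash\text{“}z\sim_\alpha\lim\nolimits_u a_n\text{ for some }a_n\in\dot A\text{ and }u\in V\text{”}\}.$$

This set is $\alpha$-full by its form, and it is closed because iterated $V$-limits are $V$-limits. By maximality, it suffices to show that it meets each $F\in\mathcal F_\alpha$.

Choose $\dot a$ with $r\Vdash\dot a\in\dot A\cap F$. For generic $h$, put $a_h=\dot a[r\oplus h]$. This is a member of $F$, and so is itself a name. Let $z\in Z$ be the name with $z[h]=a_h[h]$ for every generic $h$. Since $a_{s\oplus h}=a_h$ for $s\in S_\alpha$, we have $z\sim_\alpha a_h$ with respect to every $h$. Hence $z\in F$ by fullness. If $r\in h$, then $a_h\in\dot A[h]$, so also $z\in F(r,\dot A)$. This proves the Claim.

We now set up Lemma 3. Put
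$$Q=Z\times\mathcal U\times S,\qquad\mathcal H=\{F\times\mathcal U\times S:F\in\mathcal F\},$$
and let $(z,U,t)\lhd(z',U',t')$ mean that $t'\Vdash z\in U'$.

For each model $N$, enumerate $\mathcal F\cap N$ as $\{F_n:n<\omega\}$ and pick $z_n\in N\cap F_0\cap\dots\cap F_n$. Let $y_N$ be the limit of the $z_n$ along a non-principal ultrafilter. Then $y_N$ belongs to every member of $\mathcal F\cap N$. Let $Q_N$ consist of the triples $(y_N,U,t)$ such that $\operatorname{ht}t\ge\delta_N$, $t\Vdash y_N\in U$, and $t$ decides “$z\in U$” for every $z\in Z\cap N$.

For (i), take $U$ forced to contain $y_N$ and the finitely many points named in $p$. Then take $t$ high enough to decide the countably many statements required.

For (ii), let the condition have models $N_i$ and triples $(y_{N_i},U_i,t_i)$, and put $N=N_0$. Call $z\in Z$ **good** if $t_i\Vdash z\in U_i$ for all $i$. Thus $y_N$ is good. The $U_i$ are open and $t_i$ decides membership in $U_i$ for all names in $Z\cap N$, so:

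$$\text{if each }z_n\in Z\cap N\text{ and }\lim\nolimits_u z_n\text{ is good, then }\{n:z_n\text{ is good}\}\in u.\tag{1}$$

In particular, by the choice of $y_N$, every member of $\mathcal F\cap N$ has a good element in $N$.

Passing to first coordinates, we must find a good element of $A\cap N$ whenever $A\in N[g]$ is a subset of $Z$ meeting every member of $\mathcal F$. Choose a name $\dot A\in N$ for $A$ and a node $r\in g\cap N$ forcing this property. By coherence we may take $\alpha=\operatorname{ht}r$ so large that every $t_i$ agrees with $g$ on $[\alpha,\delta_N)$.

By the Claim, there is a good $z\in F(r,\dot A)\cap N$. So there are $a_n\in A$, an ultrafilter $u\in V$, and a node $r'\in g$ forcing $z\sim_\alpha z'$, where $z'=\lim_u a_n$. By elementarity, take $\langle a_n:n<\omega\rangle$, $u$ and $r'$ in $N$.

Let $h$ be a generic branch through $t_i$. Then $r\oplus h$ agrees with $g$ below $\delta_N$, so it contains $r'$. Since $h=(t_i{\restriction}\alpha)\oplus(r\oplus h)$, it follows that $z[h]=z'[h]$. Thus every $t_i$ forces $z=z'$, and $z'$ is good. By (1), some $a_n$ is good. This proves (ii).

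By (i), for each $\gamma<\omega_1$ the conditions having a model $N$ with $\delta_N>\gamma$ are dense. The forcing axiom therefore gives an $\in$-chain of models $N_\eta$, $\eta<\omega_1$, with triples $(y_\eta,U_\eta,t_\eta)\in Q_{N_\eta}\cap N_{\eta+1}$, such that
$$t_\eta\Vdash y_\xi\in U_\eta\qquad(\xi\le\eta).$$
Choose $U_\eta'\in\mathcal U\cap N_{\eta+1}$ forced to include $\overline{U_\eta}$. For $\xi>\eta$ we have $F_{U'_\eta}\in\mathcal F\cap N_\xi$, so
$$\Vdash y_\xi\notin U'_\eta\qquad(\xi>\eta).$$

Some generic branch contains $t_\eta$ for uncountably many $\eta$. Otherwise, by the c.c.c., the root would force all such $\eta$ to be below some fixed $\gamma<\omega_1$, which $t_\gamma$ refutes. Work in the extension by such a branch, keep only those indices, and renumber them by $\omega_1$.

Let $C_\eta$ be the closure in $K$ of $\{y_\xi:\xi\le\eta\}$, and let $C=\bigcup_{\eta<\omega_1}C_\eta$. The two displays show that $x\notin C$ and $C_\eta=C\cap U'_\eta$. So $C_\eta$ is compact and open in $C$. Define $\rho:C\to\omega_1$ by $\rho(y)=\min\{\eta:y\in C_\eta\}$. Then $\rho(y_\eta)=\eta$, and $\rho^{-1}[0,\eta]=C_\eta$ is compact and clopen for every $\eta$. Hence $\rho$ is onto, continuous and closed, with compact fibres. So $K\setminus\{x\}$ includes a perfect pre-image of $\omega_1$, a contradiction. ∎

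We turn to Theorem 2. Its hypotheses pass to open subspaces, and a space whose open subspaces are all paracompact is hereditarily paracompact. So it suffices to prove paracompactness. Suppose, then, that *the root forces $X$ to be locally compact, hereditarily normal and not paracompact, and to include no perfect pre-image of $\omega_1$.*

By Lemma 4, applied to compact neighborhoods, it is forced that

$$\text{every point in the closure of a set }B\subseteq X\text{ is a }V\text{-limit of }B.\tag{2}$$

In particular $X$ is countably tight. The next lemma takes the place of Axiom R.

**Lemma 5.** *There are names $f_\xi$, $\xi<\omega_1$, for compactly supported continuous functions $X\to[0,1]$, a stationary $E\subseteq\omega_1$, and, for $\delta\in E$, names $x_\delta$ and nodes $t_\delta$ of height at least $\delta$, with the following property. Writing $W_\delta=\bigcup_{\xi<\delta}\{f_\xi>0\}$, for all $\delta<\delta'$ in $E$ we have*
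$$t_\delta\Vdash x_\delta\in(\overline{W_\delta}\setminus W_\delta)\cap W_{\delta'}.$$

*Proof.* For a large enough uncountable $\lambda$, choose names $f_\xi$, $\xi<\lambda$, for such functions so that the sets $\{f_\xi>0\}$ are forced to cover $X$. For $a\subseteq\lambda$, put $X_a=\bigcup_{\xi\in a}\{f_\xi>0\}$. Let $\mathcal B$ be the set of $a\in[\lambda]^{\aleph_0}$ such that some node forces $X_a$ not to be closed.

We claim that $\mathcal B$ is stationary. If not, there is a $\Phi:[\lambda]^{<\omega}\to\lambda$ under which no member of $\mathcal B$ is closed. Work in $V[g]$. There are no new countable subsets of $\lambda$, so $X_a$ is clopen for every countably infinite $\Phi$-closed $a$. By countable tightness, the same holds for every infinite $\Phi$-closed $a$.

Each such $X_a$ is paracompact, by induction on $|a|$. If $a$ is countable, $X_a$ is $\sigma$-compact. Otherwise $a$ is the union of a continuous increasing chain of smaller infinite $\Phi$-closed sets $a_i$. Then $X_a$ is the topological sum of the paracompact spaces $X_{a_0}$ and $X_{a_{i+1}}\setminus X_{a_i}$. The case $a=\lambda$ contradicts our assumption on $X$, which proves the claim.

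For $a\in\mathcal B$, choose $\varphi(a)\in\lambda\setminus a$, a name $x_a$, and a node $t_a$ forcing that $x_a\in\overline{X_a}\setminus X_a$ and $f_{\varphi(a)}(x_a)>0$. Consider the continuous increasing sequences $\langle a_\beta:\beta\le\gamma\rangle$ in $[\lambda]^{\aleph_0}$, with $\gamma<\omega_1$, such that $\varphi(a_\beta)\in a_{\beta+1}$ whenever $\beta<\gamma$ and $a_\beta\in\mathcal B$. Under end-extension they form a countably closed partial order. It is therefore proper, preserves $S$, and keeps $\mathcal B$ stationary. Its generic sequence is club in $[\lambda]^{\aleph_0}$, and so lies in $\mathcal B$ at stationarily many indices.

PFA⁺(S) now gives such a sequence $\langle a_\delta:\delta<\omega_1\rangle$ in $V$, with $a_\delta\in\mathcal B$ for stationarily many $\delta$. Its union has size $\aleph_1$. Re-index so that the union is $\omega_1$; then $a_\delta=\delta$ on a club. Let $E=\{\delta:a_\delta=\delta\in\mathcal B\}$, and extend each $t_\delta$ to height at least $\delta$. ∎

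Let $W$ name the open subspace $\bigcup_{\delta<\omega_1}W_\delta$ of $X$, and put $K_{\xi,m}=\{f_\xi\ge2^{-m}\}$ for $\xi<\omega_1$ and $m<\omega$. These sets are compact, and their interiors cover $W$. A second use of Lemma 3 gives the one instance of $\Sigma$ that we need; compare [FTT].

**Lemma 6.** *There is a stationary $\Gamma\subseteq E$ such that, in every $V[g]$, each $K_{\xi,m}$ contains $x_\delta$ for only finitely many $\delta\in\Gamma$ with $t_\delta\in g$.*

*Proof.* For $s\in S$, $\xi<\omega_1$ and $m<\omega$, put
$$c(s,\xi,m)=\{\delta\in E:t_\delta\subseteq s\text{ and }s\Vdash x_\delta\in K_{\xi,m}\}.$$
This is a subset of $\xi+1$, and it grows with $s$. Along any generic branch it is therefore eventually constant. So it suffices to find a stationary $\Gamma\subseteq E$ having finite intersection with each of these $\aleph_1$ sets.

Let $Q$ consist of the pairs $(\delta,c)$, where $\delta<\omega_1$ and $c$ is a subset of some $c(s,\xi,m)$. Let $(\delta,c)\lhd(\delta',c')$ mean that $\delta\notin c'$. Let $\mathcal H$ consist of the sets $\{(\delta,c)\in Q:\delta>\gamma\}$ for $\gamma<\omega_1$, and let $Q_N$ consist of the pairs with first coordinate $\delta_N$. Taking $c=\emptyset$ gives (i).

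Suppose (ii) fails. Then there are a model $N$, a generic $g$, and an uncountable $A\subseteq\omega_1$ in $N[g]$ such that
$$A\cap N\subseteq\bigcup_{i<n}c(s_i,\xi_i,m_i)$$
for some $s_i,\xi_i,m_i$. We may assume $\operatorname{ht}s_i\ge\delta_N$. Choose $\alpha<\delta_N$ such that every $s_i$ agrees with $g$ on $[\alpha,\delta_N)$. The branch $h_i=(s_i{\restriction}\alpha)\oplus g$ belongs to $N[g]$ and agrees with $s_i$ below $\delta_N$.

Every $\beta\in A\cap N$ is in $E$ and has $t_\beta$ on some $h_i$. By elementarity, this is true of every $\beta\in A$. So for one of these branches, say $h$, the set
$$A'=\{\beta\in A:\beta\ge\alpha,\ t_\beta\in h\}$$
is uncountable.

In $V[h]=V[g]$, no compact subset of $W[h]$ contains all the points $x_\beta[h]$, $\beta\in A'$, because $x_\beta[h]\notin W_\beta[h]$. Lemma 4, applied to $W[h]^*$, gives ordinals $\beta_k\in A'$, an ultrafilter $u\in V$, and a node $r\in h$ forcing $\lim_u x_{\beta_k}=\infty$. By elementarity, take $\langle\beta_k:k<\omega\rangle$, $u$ and $r$ in $N$.

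For some $i$, the set $I=\{k:\beta_k\in c(s_i,\xi_i,m_i)\}$ is in $u$. For $k\in I$, the node $t_{\beta_k}$ has height at least $\alpha$ and is an initial segment of both $h$ and $s_i$. Hence $h_i=h$, and so $r\subseteq s_i$. But $s_i$ forces the points $x_{\beta_k}$, $k\in I$, into the compact set $K_{\xi_i,m_i}$. This contradicts the choice of $r$, and proves (ii).

Thus $P$ is proper and preserves $S$. Let $\dot\Gamma$ be the $P$-name for the set of $\delta_N\in E$ such that $N$ occurs in the generic filter. It is forced to be stationary. Indeed, given $p$ and a $P$-name $\dot C$ for a club, take $M$ as in Lemma 3, containing both, with $\delta_M\in E$. An extension of $p$ in which $M\cap H(\kappa)$ occurs is $(M,P)$-generic, so it forces $\delta_M\in\dot C\cap\dot\Gamma$.

For each $c=c(s,\xi,m)$, the conditions containing a pair $(N,(\delta_N,c'))$ with $c\setminus c'$ finite are dense. To extend $p$, take $N\ni p$ and obtain $c'$ by deleting from $c$ the ordinals $\delta_{N'}$ with $N'$ occurring in $p$. Also, for each $\delta$, it is dense either to force $\delta\notin\dot\Gamma$ or to have a model $N$ with $\delta_N=\delta$. By PFA⁺(S), there is a filter meeting all these dense sets for which
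$$\Gamma=E\cap\{\delta_N:N\text{ occurs in the filter}\}$$
is stationary.

Suppose $(N,(\delta_N,c'))$ and another model $N'$ occur in the filter. If $N'\in N$, then $\delta_{N'}\notin c'$ by the definition of $\lhd$. If $N\in N'$, the same holds because the countable set $c'$ belongs to $N'$. So $\Gamma\cap c'\subseteq\{\delta_N\}$, and $\Gamma$ is as required. ∎

Normality has not been used so far. We now let the generic branch split the boundary points into two sets, as in [LT₁]. We also pass to a closed image of weight at most $\aleph_1$. This is a variant of Watson's character reduction [W], and it appears in [DT₃, Section 4].

**Lemma 7.** *The root does not force that $W$ is normal.*

*Proof.* Suppose it does. For each $\delta\in\Gamma$, use (2) to choose names $b_{\delta,k}$ and an ultrafilter $u_\delta$, extending $t_\delta$ so that it forces
$$b_{\delta,k}\in W_\delta\quad(k<\omega)\qquad\text{and}\qquad x_\delta=\lim\nolimits_{u_\delta}b_{\delta,k}.$$
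Extend $t_\delta$ further to decide the countably many real numbers $f_\xi(b_{\delta,k})$, for $\xi<\delta$ and $k<\omega$. The conclusions of Lemmas 5 and 6 still hold. Finally, choose incompatible extensions $t^0_\delta,t^1_\delta$ of $t_\delta$.

Work in $V[g]$. By Lemma 6, the sets
$$D_j=\{x_\delta:\delta\in\Gamma,\ t^j_\delta\in g\}\qquad(j=0,1)$$
are closed in $W$. The map $\pi=(f_\xi)_{\xi<\omega_1}:W\to[0,1]^{\omega_1}$ extends continuously to $W^*$, with $\infty$ the only point sent to $0$. So $\pi$ is a closed map of $W$ onto $\pi[W]$, and $\pi[W]$ is normal.

The closed sets $\pi[D_0]$ and $\pi[D_1]$ are disjoint. For if $\delta<\delta'$ and $t_\delta,t_{\delta'}\in g$, then some $f_\xi$ with $\xi<\delta'$ is positive at $x_\delta$, while all of them vanish at $x_{\delta'}$. Urysohn's Lemma gives a continuous $\psi:\pi[W]\to[0,1]$ such that $e=\psi\circ\pi$ takes the value $j$ on $D_j$.

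Apply the Stone–Weierstrass Theorem to each compact set $\pi[K_{\xi,m}]$. It gives a polynomial $p_{\xi,m}$ with rational coefficients, in finitely many of the $f_\eta$, such that
$$|e-p_{\xi,m}|\le\tfrac13\quad\text{on }K_{\xi,m}.$$

Return to $V$, and fix names for $e$ and for the $p_{\xi,m}$, regarded as formal polynomials. By the c.c.c., there is a club of $\delta$ such that, for all $\xi<\delta$ and $m<\omega$, every node of $S_\delta$ decides $p_{\xi,m}$, and the decided polynomial involves only $f_\eta$ with $\eta<\delta$. Fix $\delta\in\Gamma$ in this club.

Let $k<\omega$. The node $t_\delta$ decides all $f_\xi(b_{\delta,k})$ with $\xi<\delta$, and one of these numbers is positive. So there are $\xi<\delta$ and $m$ such that $t_\delta\Vdash b_{\delta,k}\in K_{\xi,m}$. Furthermore, $t_\delta$ decides $p_{\xi,m}$, and hence also its value $\sigma_k$ at $b_{\delta,k}$. Thus $t_\delta\Vdash|e(b_{\delta,k})-\sigma_k|\le\frac13$.

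The bounded sequence $\langle\sigma_k:k<\omega\rangle$ is in $V$. Putting $\sigma=\lim_{u_\delta}\sigma_k$, we get
$$t_\delta\Vdash|e(x_\delta)-\sigma|\le\tfrac13.$$
But $t^0_\delta\Vdash e(x_\delta)=0$ and $t^1_\delta\Vdash e(x_\delta)=1$. So $\sigma$ is within $\frac13$ of both $0$ and $1$, which is impossible. ∎

Lemma 7 contradicts the hereditary normality of $X$. Theorem 2 is proved, and with it Theorem 1.

*Remark.* Hereditary normality was used only for $W$, an open subspace that is a union of $\aleph_1$ compact sets. The longer arguments cited above have further consequences that we do not recover. In particular, Dow and Tall [DT₃] show that “perfect pre-image” can be replaced by “copy” in Theorem 1.

Lemma 4 needs only PFA(S), the axiom without the name for a stationary set, whereas our proofs of Lemmas 5 and 6 use such a name. The argument thus leaves the following unanswered.

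**Problem.** Does Theorem 2 hold with PFA(S) in place of PFA⁺(S)?

**References**

[B₁] Z. Balogh, *Locally nice spaces under Martin's axiom*, Comment. Math. Univ. Carolin. **24** (1983), 63–87.

[B₂] Z. Balogh, *Locally nice spaces and Axiom R*, Topology Appl. **125** (2002), 335–341.

[BDFN] Z. Balogh, A. Dow, D. H. Fremlin and P. J. Nyikos, *Countable tightness and proper forcing*, Bull. Amer. Math. Soc. **19** (1988), 295–298.

[Ba] J. E. Baumgartner, *Applications of the Proper Forcing Axiom*, Handbook of Set-Theoretic Topology, North-Holland, 1984, 913–959.

[DT₁] A. Dow and F. D. Tall, *Hereditarily normal manifolds of dimension > 1 may all be metrizable*, arXiv:1607.04756.

[DT₂] A. Dow and F. D. Tall, *PFA(S)[S] and countably compact spaces*, arXiv:1607.04368.

[DT₃] A. Dow and F. D. Tall, *Normality versus paracompactness in locally compact spaces*, Canad. J. Math. **70** (2018), 74–96; arXiv:1607.04364.

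[FTT] A. J. Fischer, F. D. Tall and S. Todorcevic, *Forcing with a coherent Souslin tree and locally countable subspaces of countably tight compact spaces*, Topology Appl. **195** (2015), 284–296.

[L] P. Larson, *An $\mathbb S_{\max}$ variation for one Souslin tree*, J. Symbolic Logic **64** (1999), 81–98.

[LT₁] P. Larson and F. D. Tall, *Locally compact perfectly normal spaces may all be paracompact*, Fund. Math. **210** (2010), 285–300.

[LT₂] P. Larson and F. D. Tall, *On the hereditary paracompactness of locally compact, hereditarily normal spaces*, Canad. Math. Bull. **57** (2014), 579–584; arXiv:1104.3468.

[LTo] P. Larson and S. Todorcevic, *Katětov's problem*, Trans. Amer. Math. Soc. **354** (2002), 1783–1791.

[Mi] T. Miyamoto, *$\omega_1$-Souslin trees under countable support iterations*, Fund. Math. **142** (1993), 257–261.

[T₁] F. D. Tall, *PFA(S)[S]: more mutually consistent topological consequences of PFA and V = L*, Canad. J. Math. **64** (2012), 1182–1200.

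[T₂] F. D. Tall, *PFA(S)[S] and locally compact normal spaces*, Topology Appl. **162** (2014), 100–115.

[To₁] S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. **84**, Amer. Math. Soc., 1989.

[To₂] S. Todorcevic, *Forcing with a coherent Souslin tree*, preprint.

[W] W. S. Watson, *Locally compact normal spaces in the constructible universe*, Canad. J. Math. **34** (1982), 1091–1096.
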